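\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Periods, first integrals and dense Legendrian leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falla Luza and Rosas proved that a holomorphic distribution with separated
variables, $dz=\omega(x)$, has a tangent vector field whose leaves are, on
open sets arbitrarily close to the origin, dense in the levels of its
elementary first integrals. We give a short self-contained proof. The vector
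field is the lift of an explicit homogeneous polynomial vector field, and its
returns are controlled by Liouville's theorem, without computing any of them.
The proof also shows, in every rank, that the open set can be taken to be a
neighborhood of the origin minus a fixed hypersurface. This was known in rank
two.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\ge2$ and let $\omega=(\omega_1,\dots,\omega_N)$ be an $N$-tuple of
holomorphic $1$-forms on an open neighborhood $U$ of $0\in\CC^M$. In the
coordinates $(x,z)\in U\times\CC^N$, the equation
\[
dz=\omega
\]
defines a distribution $\cD$ of rank $M$, which is said to have
\emph{separated variables}. Consider the Taylor series
\[
d\omega=\sum_{K,\ i<j}c^{ij}_K\,x^K\,dx_i\wedge dx_j,\qquad c^{ij}_K\in\CC^N .
\]
Denote by $W_\cD\subset\CC^N$ the span of its coefficients and by $\kappa$ the
codimension of $W_\cD$. We fix an integer $\nu\ge2$ such that
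\begin{equation}\label{nu}
W_\cD=\operatorname{Span}\{c^{ij}_K\colon |K|\le\nu-2\}.
\end{equation}
If $T\colon\CC^N\to\CC^\kappa$ is linear with kernel $W_\cD$, then $T\omega$
is closed. So $T\omega=d\varphi$ near the origin, with $\varphi(0)=0$, and the
submersion
\[
H_\cD(x,z)=Tz-\varphi(x)
\]
is a first integral of $\cD$. (It is constant when $\kappa=0$.) Falla Luza and
Rosas \cite[Theorem~1]{FR1} showed that it generates all the others.

\begin{thm}\label{integrals}
The germs at the origin of meromorphic first integrals of $\cD$ are exactly
the germs $f\circ H_\cD$, with $f$ meromorphic on $(\CC^\kappa,0)$.
\end{thm}

They deduce this from their main theorem, which concerns \emph{Legendrian}
vector fields, that is, vector fields tangent to $\cD$. Our purpose is to give
a short proof of that theorem, in the following stronger form.

\begin{thm}\label{main}
There exist a homogeneous polynomial vector field $X$ on $\CC^M$ and an
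$X$-invariant finite union $S$ of hyperplanes through the origin, both
depending only on $M$ and $\nu$, with the following properties.
\begin{enumerate}
\item The leaves of $X$ outside $S$ are dense in $\CC^M$.
\item Consider on $U\times\CC^N$ the Legendrian holomorphic vector field
\[
Z=\big(X,\omega(X)\big)
\]
and its invariant hypersurface $\cS=\{x\in S\}$. Every neighborhood $\Delta$
of $0\in\CC^{M+N}$ contains an open neighborhood $\cB$ of $0$ such that, for
$\Delta^*=\cB\setminus\cS$, every leaf of $Z|_{\Delta^*}$ is dense in the
level of $H_\cD|_{\Delta^*}$ in which it lies.
\end{enumerate}
\end{thm}

This contains \cite[Theorem~4 and Proposition~5]{FR1}. There $\Delta^*$ is
obtained in the form $\cB\setminus\cS$ when $M=2$, and is only asserted to be
a nonempty open set when $M\ge3$. By Darboux's theorem, a holomorphic contact
structure is locally given by $dz=x_1dy_1+\dots+x_mdy_m$, for which
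$W_\cD=\CC$. Thus \cite[Corollary~1]{FR1} extends from dimension three to all
odd dimensions.

\begin{cor}
A germ of holomorphic contact structure on $(\CC^{2m+1},0)$ has a Legendrian
holomorphic vector field $Z$, with an invariant hypersurface $\cS$, such that
all leaves of $Z|_{\cB\setminus\cS}$ are dense in $\cB$ for arbitrarily small
neighborhoods $\cB$ of the origin.
\end{cor}

We also recover the global results \cite[Theorems~6 and~7]{FR1}. Note that $Z$
is meromorphic, rational or polynomial on $\CC^{M+N}$ whenever $\omega$ is so
on $\CC^M$.

\begin{thm}\label{global}
Suppose that $W_\cD=\CC^N$ and that $\omega$ extends meromorphically to
$\CC^M$, with polar set $(\omega)_\infty$. If
$x\notin S\cup(\omega)_\infty$, then the leaf of $Z$ through any point $(x,z)$
is dense in $\CC^{M+N}$.
\end{thm}

\begin{thm}\label{contact}
The contact structure $dz=\sum_{j=1}^m(y_jdx_j-x_jdy_j)$ on
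$\mathbb{CP}^{2m+1}$ has a tangent singular holomorphic foliation of dimension
$m$ with dense generic leaves.
\end{thm}

Let us describe the relation with earlier work. The only previous proof of the
main theorem that we know is the one in \cite{FR1}, and we keep its framework:
$X$ comes from a diagonal Fuchsian system whose monodromy is dense and
generated by contractions. Our length estimate is a condensed form of the
geometric series and spiral arguments of \cite[Lemmas~31 and~34]{FR1}. The
device of repeating a residue more times than the degree of a polynomial is
also taken from that paper. A homothety in the monodromy, together with
rescaled loops, is used in \cite{FR2} to exclude first integrals in dimension
three.

The difference lies in how the returns of a leaf are obtained. In \cite{FR1}
they are computed at resonant singularities adapted to the Taylor coefficients
of the blow-up of $d\omega$. These singularities must be linearized by maps
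tangent to the identity to high order, which leads to an interpolation problem
for the poles and residues of the system. We need none of this. We show
instead that a homogeneous form of low degree with no periods on the leaves is
exact. Integrating a form without periods along the leaves is a classical idea
in relative cohomology; see \cite{Il} and, for logarithmic foliations,
\cite{BC,Pa}. No result of the papers just cited is used in our proofs.

\section{Lifts and periods}\label{lifts}

Let $X$ be a polynomial vector field on $\CC^M$, with no zeros outside an
invariant hypersurface $S$. Put $E=\CC^M\setminus S$ and $Z=(X,\omega(X))$. An
\emph{integral path} is a piecewise smooth path $\gamma$ in a leaf of $X|_E$;
its Euclidean length is denoted by $\ell(\gamma)$. If
$\gamma\colon[0,1]\to U$ is an integral path and $z\in\CC^N$, then the
\emph{lift}
\[
s\mapsto\Big(\gamma(s),\ z+\int_{\gamma|_{[0,s]}}\omega\Big)
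\]
lies in a leaf of $Z$. In particular, lifting an integral loop $\gamma$
translates $z$ by the \emph{period} $\int_\gamma\omega$.

A $1$-form has \emph{weight} $k\ge1$ if its coefficients are homogeneous
polynomials of degree $k-1$. Write $\omega=\sum_{k\ge1}\omega^{(k)}$, with
$\omega^{(k)}$ of weight $k$. The coefficients of $d\omega^{(k)}$ are the
$c^{ij}_K$ with $|K|=k-2$. For a loop $\gamma$ in $\CC^M$, set
$P_\gamma(s)=\int_{s\gamma}\omega$. This function is holomorphic on
$\{s\in\CC\colon s\gamma\subset U\}$, and for small $s$ it equals
$\sum s^k\int_\gamma\omega^{(k)}$. Hence, for small $s$,
\begin{equation}\label{period}
P_{s\gamma}'(1)=sP_\gamma'(s)=\sum_{k\ge1}ks^k\int_\gamma\omega^{(k)}.
\end{equation}

We will use two consequences of the continuity of local flows: the closure of
an invariant set is invariant, and the saturation of an open set is open.

\section{Proof of the results}

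Let $G$ be the group of invertible diagonal $M\times M$ matrices whose first
two diagonal entries are equal. It contains the nonzero scalars. All we need
to know about $X$ is the following proposition, which is proved in
Section~\ref{construction}.

\begin{prop}\label{key}
Given $M$ and $\nu$, there exist a homogeneous polynomial vector field $X$ on
$\CC^M$ and an invariant finite union $S$ of hyperplanes through the origin,
such that $X$ has no zeros on $E=\CC^M\setminus S$ and the following hold.
\begin{enumerate}
\item\label{dense} The group $G$ preserves $E$ and permutes the leaves in $E$.
For every leaf $L\subset E$ and every $y\in E$, the set
$\{g\in G\colon gy\in L\}$ is dense in $G$. In particular, $L$ is dense in
$\CC^M$.
\item\label{short} There is $C>0$ such that any two points $x,y$ of a leaf in
$E$ are joined by an integral path of length at most $C(|x|+|y|)$.
\item\label{exact} A $1$-form of weight $k\le\nu$ whose integral over every
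integral loop vanishes is exact.
\end{enumerate}
\end{prop}

\subsection*{Proof of Theorem \ref{main}}
Take $X$ and $S$ from Proposition~\ref{key}. Only the second assertion
requires proof. Choose a linear projection $p\colon\CC^N\to W_\cD$. Near the
origin,
\begin{equation}\label{coords}
(x,z',h)=\big(x,\,pz,\,H_\cD(x,z)\big)\in\CC^M\times W_\cD\times\CC^\kappa
\end{equation}
are coordinates. In them $Z=(X,p\omega(X),0)$, and $d(p\omega)=d\omega$. It is
enough to find $\cB$ for the distribution $dz'=p\omega$ and to multiply it by
a small ball of $\CC^\kappa$. So we assume that $W_\cD=\CC^N$, allowing $N=0$.

We can also assume that $\Delta=\{|x|<r,\ |z|<r\}$ and that $|\omega|\le b$
for $|x|<r$, where $b\ge1$. Put
\begin{gather*}
\delta=\frac r{4b},\qquad \epsilon=\frac{\delta}{(2N+1)(4C+1)},\\
V=\{x\in E\colon|x|<\epsilon\},\qquad D=\{|z|<r/2\},\qquad D'=\{|z|<r/4\}.
\end{gather*}
If an integral path has length less than $\delta$, then any lift of it
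starting in $V\times D$ moves $z$ by less than $r/4$ and stays in $\Delta$.
Such a lift therefore lies in a leaf of $Z|_\Delta$.

Call an integral loop $\gamma$ \emph{small} if it is based in $V$ and
$\ell(\gamma)<\epsilon$. In that case $\gamma^{-1}$ is small, and so is
$g\gamma$ for all $g\in G$ near the identity $I$. We prove two assertions.
\begin{itemize}
\item[\textbf{(I)}] There is a neighborhood $O$ of $0\in\CC^N$ each of whose
points is a sum of $2N$ periods of small loops.
\item[\textbf{(II)}] If a leaf $\cL$ of $Z|_\Delta$ meets $V\times D'$, then
its closure $\overline\cL$ in $\Delta$ contains $V\times D$.
\end{itemize}

\emph{Proof of} (I). The vectors $P'_\gamma(1)$, with $\gamma$ small, span
$\CC^N$. Indeed, let $\lambda$ be a linear form vanishing on all of them. If
$\gamma$ is any integral loop, then $s\gamma$ is small for all $s\ne0$ near
$0$, so \eqref{period} gives $\int_\gamma\lambda\omega^{(k)}=0$ for every $k$.
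By Proposition~\ref{key}\eqref{exact}, we have $\lambda\,d\omega^{(k)}=0$ for
$k\le\nu$. Hence $\lambda=0$ by \eqref{nu}.

Choose small loops $\gamma_1,\dots,\gamma_N$ such that the $P'_{\gamma_i}(1)$
form a basis. The holomorphic map
\[
(s_1,\dots,s_N)\mapsto\sum_{i=1}^N\Big(\int_{s_i\gamma_i}\omega
+\int_{\gamma_i^{-1}}\omega\Big)
\]
vanishes at $(1,\dots,1)$ and has invertible differential there. The inverse
function theorem gives (I).

\emph{Proof of} (II). Fix $x\in V$. The set
$\Lambda=\{z\in D\colon(x,z)\in\overline\cL\}$ is closed in the ball $D$, so
it suffices to show that it is nonempty and open.

Take $(x^0,z^0)\in\cL\cap(V\times D')$. The leaf of $X$ through $x^0$ contains
points $x^k\in V$ converging to $x$. They are joined to $x^0$ by integral
paths of length less than $2C\epsilon<\delta$. Lifting these paths, we obtain
points $(x^k,z^k)\in\cL$ with $|z^k|\le|z^0|+r/4<r/2$. Any limit point of
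$(z^k)$ belongs to $\Lambda$.

Now let $z\in\Lambda$ and $u\in O$. Write
$u=\sum_{i=1}^{2N}\int_{\alpha_i}\omega$, where $\alpha_i$ is a small loop
based at $y_i$. By Proposition~\ref{key}\eqref{dense}, there are $g_i\in G$,
as close to $I$ as we wish, such that $g_i\alpha_i$ is small and $g_iy_i$ is
in the leaf through $x$. For each $i$ in turn, go from $x$ to $g_iy_i$ along
an integral path of length less than $2C\epsilon$, run through $g_i\alpha_i$,
and return to $x$ along the same path. The total length is at most
$2N(4C+1)\epsilon<\delta$. Since $\overline\cL$ is invariant, lifting this
loop from $(x,z)$ gives
\[
\Big(x,\ z+\sum_{i=1}^{2N}\int_{g_i\alpha_i}\omega\Big)\in\overline\cL .
\]
Letting $g_i\to I$, we find that $(z+O)\cap D\subset\Lambda$. So $\Lambda$ is
open, and (II) is proved.

Finally, let $\cB$ be the saturation of $\{|x|<\epsilon\}\times D'$ by
$Z|_\Delta$. It is an open neighborhood of the origin. As $\cS$ is invariant,
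$\Delta^*=\cB\setminus\cS$ is the union of the leaves of $Z|_\Delta$ that meet
$V\times D'$. By (II), the closure of any one of these leaves meets all the
others. Being invariant, it contains $\Delta^*$. \qed

\subsection*{Proof of Theorem \ref{integrals}}
Let $F$ be a meromorphic first integral of $\cD$, or merely of $Z$, on a
polydisc $\Delta$ in the coordinates \eqref{coords}. Let $\zeta\in\Delta^*$
lie outside the polar set of $F$. This set meets the leaf of $Z|_{\Delta^*}$
through $\zeta$ in a closed discrete subset of the leaf, and $F=F(\zeta)$ on
the rest of the leaf. By Theorem~\ref{main}, $F$ is constant near $\zeta$ on
the level $\{h=h(\zeta)\}$. Thus the derivatives of $F$ with respect to
$(x,z')$ vanish on a nonempty open set, hence on $\Delta$. It follows that
$F=f(h)$, where $f$ is the restriction of $F$ to a slice
$\{(x,z')=\mathrm{const}\}$ not contained in the polar set. The converse is
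clear. \qed

\subsection*{Proof of Theorem \ref{global}}
Put $\Omega=(E\setminus(\omega)_\infty)\times\CC^N$ and let $V$, $D'$ be as
above. A leaf of $X|_E$ is dense, so it meets $V$. It meets $(\omega)_\infty$
in a closed discrete subset of the leaf, which paths can avoid. By lifting
such paths we see that every leaf of $Z|_\Omega$ meets $V\times\CC^N$.

Let $F$ be the closure in $\Omega$ of one of these leaves. Since $Z$ is
invariant under translations in $z$, Assertion (II) shows that $F$ contains
every set $V\times(a+D')$, $a\in\CC^N$, that it meets. As $\CC^N$ is
connected, $F\supset V\times\CC^N$. Then the invariant set $F$ meets every
leaf of $Z|_\Omega$, so $F=\Omega$. \qed

\subsection*{Proof of Theorem \ref{contact}}
Take the polynomial vector field $Z$ on $\CC^3$ associated with
$dz=ydx-xdy$. As in \cite{FR1}, let $Z_j$ be its copy in the variables
$(x_j,y_j,z)$. The $Z_j$ are Legendrian, commute, and are independent on
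$E^m\times\CC$. So they define a Legendrian foliation of dimension $m$, which
extends to $\mathbb{CP}^{2m+1}$. The linear surjection
$(\CC^3)^m\to\CC^{2m+1}$ that adds the $m$ coordinates $z$ maps each product
of leaves of $Z|_{E\times\CC}$ into a leaf of this foliation. These products
are dense by Theorem~\ref{global}. Hence all leaves through $E^m\times\CC$ are
dense. \qed

\section{Final remarks}

\begin{rem}
In \cite{FR1}, the resonant singularities used to compute the returns are the
only ones near which the length estimate may be unavailable when $M\ge3$. We
have no such singularities, so Proposition~\ref{key}\eqref{short} holds on all
of $E$. This is why $\Delta^*$ has the form $\cB\setminus\cS$ in every rank.
\end{rem}

\begin{rem}
No single $X$ works for all $\nu$. Given $X$, take a polynomial $1$-form
$\alpha\ne0$ with $\alpha(X)=0$. One of $\alpha,x_1\alpha,\dots,x_M\alpha$ is
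not closed; call it $\omega$. Then $W_\cD=\CC$, but $z$ is a first integral of
$Z$.
\end{rem}

\section{Proof of Proposition \ref{key}}\label{construction}

Let $\mathfrak g$ be the space of diagonal matrices whose first two diagonal
entries are equal, so that $G=\exp\mathfrak g$. The elements of $\mathfrak g$
whose diagonal entries all have positive imaginary part form an open convex
cone. In this cone choose a real basis $B_1=\sqrt{-1}\,I,B_2,\dots,B_{2M-2}$
of $\mathfrak g$. Put $B_0=\sum a_mB_m$, where the $a_m$ are positive and
$1,a_1,\dots,a_{2M-2}$ are linearly independent over $\mathbb Q$. By
Kronecker's theorem, the multiples of $(a_m)$ are dense in
$(\mathbb R/\mathbb Z)^{2M-2}$. Hence $B_0,\dots,B_{2M-2}$ generate a dense
additive subgroup of $\mathfrak g$.

Let $A_1,\dots,A_n$ be the list of these $2M-1$ matrices, \emph{each repeated
$\nu+1$ times}. The matrices $g_j=\exp(2\pi\sqrt{-1}A_j)$ have norms at most
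some $q<1$. They generate a dense subgroup $\Gamma$ of $G$, which contains the
scalar $\mu=e^{-2\pi}$. With $l_j=x_2-jx_1$ and $e_2=(0,1,0,\dots,0)$, define
\begin{equation}\label{X}
X(x)=l_1\cdots l_n\Big(e_2+\sum_{j=1}^n\frac{A_jx}{l_j}\Big),\qquad
S=\Big\{l_1\cdots l_n\prod_{i\ne2}x_i=0\Big\}.
\end{equation}
The vector field $X$ is polynomial and homogeneous of degree $n$. The set $S$
is invariant, because $l_j$ divides $X(l_j)$ and, for $i\ne2$, $x_i$ divides
$X(x_i)$.

\subsection*{Proof of \eqref{dense}}
The function $t=x_2/x_1$ maps $E$ onto $Y=\CC\setminus\{1,\dots,n\}$, and its
fibers are the orbits of $G$. We have $X(t)=l_1\cdots l_n/x_1\ne0$ on $E$.
Thus $X$ has no zeros on $E$, and $t$ is a local parameter on the leaves,
along which
\begin{equation}\label{ode}
\frac{dx}{dt}=x_1e_2+\sum_{j=1}^n\frac{A_jx}{t-j}.
\end{equation}
So the leaves in $E$ are parametrized by the multivalued maps
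\begin{equation}\label{leaves}
x(t)=g\prod_{j=1}^n(t-j)^{A_j}\cdot(1,t,1,\dots,1),\qquad t\in Y,
\end{equation}
where $g\in G$. This formula shows that $G$ permutes the leaves and that paths
in $Y$ lift to integral paths. A positive turn around $j$ multiplies $x$ by
$g_j$. Hence each leaf meets each orbit of $G$ in exactly one orbit of
$\Gamma$. As $\Gamma$ is dense in $G$, assertion \eqref{dense} follows. \qed

\subsection*{Proof of \eqref{short}}
We write $\lesssim$ for an inequality up to a constant factor independent of
the points involved. Equation \eqref{ode} is linear in $x$, so Gronwall's
inequality gives:
\begin{itemize}
\item[$(*)$] for paths of bounded length in a fixed compact subset of $Y$, the
lift starting at $x\in E$ has length $\lesssim|x|$.
\end{itemize}

Suppose first that $x$ and $y$ lie in $\Sigma=E\cap\{t=0\}$. Applying $(*)$ to
a fixed loop around each $j$, we find $c>0$ such that every $v\in\Sigma$ is
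joined to $g_jv$ by an integral path of length at most $c|v|$. If $g$ is a
product of nonnegative powers of the $g_j$, concatenation joins $v$ to $gv$
with length at most
\[
c(1+q+q^2+\cdots)|v|=\frac{c|v|}{1-q}.
\]
Since $y\in\Gamma x$ and $\Gamma$ is abelian, we have $gx=g'y$ for two such
products $g$ and $g'$. This settles the case $x,y\in\Sigma$.

It remains to join any $x\in E$ to $\Sigma$ by an integral path of length
$\lesssim|x|$; the endpoint then has norm $\lesssim|x|$, and the first case
applies. At a puncture $j$ or $\infty$ of $Y$, use the coordinate $w=t-j$ or
$w=1/t$. We have $x_1e_2=\Pi x/t$ with
$\Pi=\operatorname{diag}(0,1,0,\dots,0)$. So \eqref{ode} becomes
\[
w\frac{dx}{dw}=R(w)x,
\]
where $R$ is diagonal and holomorphic at $0$, and $R(0)=A_j$ or
$R(0)=-\Pi-\sum A_j$, respectively. In both cases the imaginary parts of the
diagonal entries of $R(0)$ are nonzero and have the same sign. Choose
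$\theta\in\CC$ with real part $1$ and with a large imaginary part of that
sign. Then the diagonal entries of $\theta R(w)$ have real part at most $-1$
on some closed disc centered at the puncture. We take these $n+1$ discs
pairwise disjoint and not containing $t=0$.

If $t(x)$ lies inside one of the discs, follow the spiral
$w(s)=w(0)e^{\theta s}$, $s\ge0$, until it reaches the boundary circle. Along
its lift we have $x'(s)=\theta R(w(s))x(s)$, so
\[
|x(s)|\le e^{-s}|x|\qquad\text{and}\qquad|x'(s)|\lesssim e^{-s}|x|.
\]
This lift has length $\lesssim|x|$. We may therefore assume that $t(x)$ lies
in the complement of the open discs. This is a compact subset of $Y$, within
which every point is joined to $0$ by a path of bounded length. We conclude by
$(*)$. \qed

\subsection*{Proof of \eqref{exact}}
Let $\eta$ have weight $k\le\nu$ and zero integral over all integral loops.
Since $\mu\in\Gamma$, the points $x$ and $\mu x$ lie in the same leaf, and
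\[
f(x)=\frac1{\mu^k-1}\int_x^{\mu x}\eta,\qquad x\in E,
\]
does not depend on the integral path used.

Fix $x^0\in E$, an integral path $\gamma$ from $x^0$ to $\mu x^0$, and a
branch $\xi(t)$ of \eqref{leaves} with $\xi(t_0)=x^0$. The map
$(g,t)\mapsto g\xi(t)$, for $(g,t)$ near $(I,t_0)$, gives holomorphic
coordinates near $x^0$. Travel from $g\xi(t)$ to $gx^0$ along $g\xi$, then
along $g\gamma$, and then to $\mu g\xi(t)$ along $\mu g\xi$. The homothety
$\mu$ multiplies $\eta$ by $\mu^k$, so
\[
f(g\xi(t))=\frac1{\mu^k-1}\int_{g\gamma}\eta+\int_{t_0}^t(g\xi)^*\eta .
\]
Hence $f$ is holomorphic on $E$ and $df(X)=\eta(X)$.

By \eqref{short}, we can compute $f(x)$ along a path of length $\lesssim|x|$.
On such a path $|\eta|\lesssim|x|^{k-1}$, so $|f(x)|\lesssim|x|^k$. By
Riemann's extension theorem $f$ extends holomorphically across $S$, and by
Liouville's theorem it is a polynomial of degree at most $k$.

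The form $\beta=\eta-df$ has polynomial coefficients of degree less than
$\nu$, and $\beta(X)=0$. On the hyperplane $l_j=0$, formula \eqref{X} reduces
to $X=\big(\prod_{i\ne j}l_i\big)A_jx$. So the polynomial $\beta_x(A_jx)$,
whose degree is at most $\nu$, vanishes on that hyperplane. But the matrix
$A_j$ occurs $\nu+1$ times in our list. Thus this polynomial vanishes on
$\nu+1$ distinct hyperplanes, and hence identically. This holds for every $j$,
so \eqref{X} gives $\beta(e_2)=0$ as well. For $x\in E$, the vectors
$e_2,A_1x,\dots,A_nx$ span $\CC^M$. Therefore $\beta=0$, that is, $\eta=df$.
\qed

\end{document}
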